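\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Rp}{\mathcal{R}^{\perp}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Time periodic solutions with large forces]{Time periodic solutions to the $2$D supercritical quasi-geostrophic equation with large external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth time periodic solutions of the dissipative quasi-geostrophic equation on $\R^2$ for arbitrarily large forces $AF$, in the whole supercritical range $0<\alpha<1$. We assume that $F$ is even, or has another discrete rotational symmetry, and that its circular mean is stationary and generates a monotone vortex. The rest of $F$ may have any size and any periodic dependence on time. A smooth periodic solution then exists for a set of amplitudes $A$ of density one. For stationary or rigidly rotating forces it exists for all large $A$, and for an open cone of symmetric forces it exists for all $A>0$. The proof uses the fast rotation of the vortex that the force itself creates.
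\end{abstract}
\maketitle

\section{Introduction}\label{s1}

We study time periodic solutions of the forced quasi-geostrophic equation
\begin{equation}\label{QG}
\begin{cases}
\partial_t\theta+\Lambda^{\alpha}\theta+u\cdot\nabla\theta=AF,\qquad & t\in\T,\ x\in\R^2,\\
u=\Rp\theta=\nabla^{\perp}\Lambda^{-1}\theta, & t\in\T,\ x\in\R^2.
\end{cases}
\end{equation}
Here $\T=\R/T\mathbb{Z}$ with a given period $T>0$, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The function $F$ gives the shape of the force and $A>0$ is its amplitude. Throughout the paper the dissipation is supercritical, that is, $0<\alpha<1$. Our aim is to find smooth solutions when $A$ is large.

We begin with earlier work. For $\alpha=1$, large smooth data give global smooth solutions \cite{CV,KNV}, also in the presence of a force \cite{CTV}. For $\alpha<1$ the known a priori bounds are too weak to give regularity. Global smooth solutions of the unforced problem are known, for instance, for small data in critical spaces \cite{Miura}, for $\alpha$ close to $1$ in terms of the data \cite{CZV}, and for small perturbations of large radial data \cite{BD}.

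Stationary solutions for small forces and $\alpha\geqslant1$ were studied in \cite{Dai,HS}. The supercritical time periodic problem was taken up by Fujii \cite{Fujii}, who treated $2/3<\alpha<1$ and forces that are small in a Besov norm. For large forces, a fixed point argument for the period map is not available, since solutions are not known to stay regular during one period. To our knowledge, for fixed $\alpha<1$ the only large forces known to admit a regular periodic solution are those for which a solution can be written down, such as radial forces, and their small perturbations.

We prove existence for a class of forces that need be neither small nor close to radial. Fix an integer $N\geqslant2$, and call a function \emph{symmetric} if it is invariant under the rotation by $2\pi/N$. For $N=2$ this means that it is even. Let $\mathscr{F}$ be the Fr\'echet space of real symmetric functions in $C^\infty(\T;\mathscr{S}(\R^2))$. In polar coordinates $(r,\phi)$ we write
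\[
\overline f=\frac1{2\pi}\int_0^{2\pi}f\,d\phi,\qquad f^\sharp=f-\overline f .
\]
The circular mean of the force generates a radial vortex. We put
\begin{equation}\label{vortex}
\Theta=(\partial_t+\Lambda^\alpha)^{-1}\overline F,\qquad
b=-\frac{\partial_r\Theta}{r},\qquad
\omega=-\frac{\partial_r\Lambda^{-1}\Theta}{r},
\end{equation}
so that $\omega$ is the angular speed of the vortex. When $\overline F=G$ is independent of time, we consider the conditions
\begin{itemize}
\item[(G1)] $\int_{\R^2}G\,dx>0$, and $b(r)>0$ for all $r\geqslant0$;
\item[(G2)] $\omega'(r)<0$ for all $r>0$.
\end{itemize}
Finally, $X$ denotes the space of real symmetric functions $w$ on $\T\times\R^2$ with
\[
\|w\|_X=\big\|(1+|x|^2)^{1-\frac\alpha2}w\big\|_{H^4(\T\times\R^2)}<\infty,\qquad \int_{\R^2}w(t,x)\,dx=0 .
\]
This norm controls the $C^2$ norm in space and time.

\begin{thm}\label{t1}
Let $0<\alpha<1$ and $T>0$. Let $F\in\mathscr F$, and assume that $\overline F=G$ is independent of time and satisfies {\rm(G1)} and {\rm(G2)}. Then there is an open set $\mathcal A\subset(0,\infty)$ with
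\[
\lim_{L\to\infty}\frac{|\mathcal A\cap(0,L)|}{L}=1
\]
such that, for every $A\in\mathcal A$, equation \eqref{QG} has a $T$-periodic solution $\theta_A\in C^\infty(\T;H^\infty(\R^2))$. Moreover, there is $\theta_*\in X$, independent of $A$, such that
\[
\|\theta_A-A\Theta-\theta_*\|_X\to0\qquad\text{as }A\to\infty,\ A\in\mathcal A .
\]
\end{thm}

The exceptional amplitudes come from possible resonances between the period and fast waves on the vortex. In two situations they are absent.

\begin{thm}\label{t2}
Let $0<\alpha<1$ and $T>0$.
\begin{itemize}
\item[(1)] Let $F\in\mathscr F$ satisfy $(\partial_t+\Omega\partial_\phi)F=0$ for some $\Omega\in\R$, and let $G=\overline F$ satisfy {\rm(G1)}. Then the conclusion of Theorem \ref{t1} holds with $\mathcal A=(A_*,\infty)$ for some $A_*$, and $(\partial_t+\Omega\partial_\phi)\theta_A=0$. In particular, this covers stationary forces.
\item[(2)] Let $G\in\mathscr S(\R^2)$ be radial, nonincreasing and nonzero. There are a neighborhood $\mathscr U$ of $G$ in $\mathscr F$ and a constant $K>0$ with the following property. For every $F\in\mathscr U$ and every $A>0$, equation \eqref{QG} has a unique $T$-periodic solution with $\theta-A\Theta\in X$ and $\|\theta-A\Theta\|_X\leqslant K$. It belongs to $C^\infty(\T;H^\infty(\R^2))$.
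\end{itemize}
\end{thm}

\begin{rem}\label{r1}
\noindent
\begin{itemize}
\item[(1)] Condition (G1) holds if $G$ is nonincreasing and nonzero. Both conditions hold if $G$ is a nonzero convex function of $|x|^2$. See the discussion after \eqref{lift}.
\item[(2)] Theorem \ref{t1} places no restriction on $F^\sharp$. It applies to $F=\delta e^{-|x|^2}+H$ for every $\delta>0$ and every $H\in\mathscr F$ with $\overline H=0$. It also applies to an elliptic Gaussian of any aspect ratio whose axes turn in an arbitrary smooth periodic way. The nonradial part of $\theta_*$ depends linearly and injectively on $F^\sharp$, so it can be arbitrarily large in the critical norms.
\item[(3)] With $\nu=1/A$, the function $\nu\theta_A(\nu t,x)$ solves the equation with dissipation $\nu\Lambda^\alpha$ and force $\nu F(\nu t,x)$. Thus we obtain solutions that stay bounded in $C^2$ at arbitrarily large Reynolds numbers and converge to $\Theta$ at the rate $\nu$.
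\item[(4)] We do not settle whether every smooth periodic force admits a smooth periodic solution. The symmetry and the conditions on $\overline F$ are used in the proof. In Theorem \ref{t2} (2), however, $\overline F$ may depend on time.
\end{itemize}
\end{rem}

We now describe the proof. The linearization of the transport term at $A\Theta$ is $A\B$, where
\begin{equation}\label{B}
\B\vt=\Rp\Theta\cdot\nabla\vt+\Rp\vt\cdot\nabla\Theta=-\partial_\phi\big(\omega\vt-b\Lambda^{-1}\vt\big).
\end{equation}
We show that $\B$ can be inverted on functions with zero circular mean. Hence the nonradial force $AF^\sharp$, although of size $A$, is balanced by a correction $\B^{-1}F^\sharp$ of size one. The main task is to invert the equation linearized at the corrected state, uniformly in $A$ and in a norm that controls the gradient. There are three steps.

First, $\B$ is skew-symmetric in $L^2(dx/b)$. We prove that the fractional dissipation is coercive in this space up to lower order terms, although the weight $1/b$ grows like $|x|^{4-\alpha}$.

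Second, the correction is not small, so the lower order terms cannot be absorbed. As $A\to\infty$, they survive only on eigenfunctions of $\B$, whose eigenvalues may be embedded in the continuous spectrum. We prove that each nonzero eigenvalue has a finite dimensional eigenspace of $H^1$ functions. The obstruction then reduces to countably many finite dimensional Floquet problems, and the amplitudes at which they resonate can be avoided.

Third, commuting a derivative with $A\B$ produces a term of size $A\partial_\phi\vt$. The equation itself bounds this term by first order derivatives of $\vt$. The gain of $\alpha/2$ derivatives from the dissipation then closes the estimate, however small $\alpha$ is.

Several of these ideas have predecessors. The closest is the construction of asymmetric Burgers vortices at large Reynolds number by Gallay and Wayne \cite{GW} and Maekawa \cite{Maekawa}. There too, a large skew-symmetric operator forces the solution to be nearly radial, but the problem is stationary and semilinear. The quadratic forms we use go back to Arnold; see \cite{GS}. The reduction to eigenfunctions is modeled on the work of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} on passive scalars. The selection of $\Theta$ by averaging over streamlines is a Prandtl--Batchelor principle; compare \cite{FGLT}. Large solutions of other fluid models, driven by rapidly oscillating forces, were obtained for most frequencies in \cite{BFMT,CMT}. In our problem the period is fixed.

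Section \ref{s2} contains the weighted estimates and the spectral properties of $\B$. The theorems are proved in Section \ref{s3}. The letters $c$ and $C$ denote positive constants that never depend on $A$ or on the regularization parameter $\eps$, unless we say so.

\section{Preliminaries}\label{s2}

Let $\rho=(1+|x|^2)^{1/2}$ and $D=(1-\Delta)^{1/2}$. We use the norms
\[
\|f\|_{H^s_\mu}=\|\rho^\mu D^sf\|_{L^2},\qquad
\|f\|_{s,\mu}=\|f\|_{L^2(\T;H^s_\mu)},\qquad
\|f\|_{X^s_\mu}=\|\rho^\mu f\|_{H^s(\T\times\R^2)},
\]
and write $L^2_\mu=H^0_\mu$ and $X^\infty_\mu=\bigcap_sX^s_\mu$. Up to equivalence, the order of the weight and the derivatives is immaterial, so the usual interpolation inequalities hold. An embedding that lowers both indices is compact. For $s\geqslant2$, multiplication maps $X^s_\mu\times X^s_{\mu'}$ into $X^s_{\mu+\mu'}$.

Let $\Z$ be the class of symmetric functions with zero integral in $x$, and $\Z^\sharp$ the class of symmetric functions with $\overline f=0$. Functions in $\Z^\sharp$ contain only angular modes $e^{im\phi}$ with $|m|\geqslant2$. On this class, $\partial_\phi^{-1}$ is bounded in all the above norms. We put
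\[
\mathscr D=\Z\cap X^\infty_2,\qquad Y=X^4_2,\qquad \|\vt\|_V=\|\vt\|_{\frac\alpha2,2-\alpha},
\]
where the elements of $\mathscr D$ are real. Note that $X=\Z\cap X^4_{2-\alpha}$.

\begin{lemm}\label{l:mult}
Let $0\leqslant\beta\leqslant1$, and let $|\nabla^ja(\xi)|\leqslant C_j|\xi|^{-\beta-j}$ for all $j\geqslant0$. Then
\[
\|a(-i\nabla)f\|_{H^s_{\mu-\beta}}\leqslant C\|f\|_{H^s_\mu}
\]
in each of the following cases:
\begin{itemize}
\item[(1)] $f\in\Z$ and $1<\mu<3$;
\item[(2)] $a$ is radial, $f\in\Z^\sharp$ and $\beta-3<\mu<3$.
\end{itemize}
The constant depends only on $\mu$, $\beta$ and finitely many $C_j$.
\end{lemm}

\begin{proof}
We may take $s=0$. Away from the origin, the kernel satisfies $|\nabla^jk(x)|\leqslant C|x|^{\beta-2-j}$. Let $S_i=\{2^i\leqslant\rho<2^{i+1}\}$ for $i\geqslant0$. We estimate the norm of the block from $L^2_\mu(S_l)$ to $L^2_{\mu-\beta}(S_i)$.

For $|i-l|\leqslant2$ the block is uniformly bounded, by Plancherel's theorem if $\beta=0$ and by Young's inequality if $\beta>0$. For $l\geqslant i+3$, the size of the kernel gives the bound $C2^{-(l-i)(\mu+1-\beta)}$. For $l\leqslant i-3$, we subtract $k(x)-y\cdot\nabla k(x)$ from $k(x-y)$. The remainder gives $C2^{-(i-l)(3-\mu)}$, and the term linear in $y$ vanishes by symmetry. In case (1), the constant term is
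\[
k(x)\int_{\rho<2^{i-2}}f\,dy=-k(x)\sum_{l\geqslant i-2}\int_{S_l}f\,dy ,
\]
and its blocks are bounded by $C2^{-(l-i)(\mu-1)}$. Summation proves (1).

In case (2) the constant term vanishes. For $l\geqslant i+3$ we may also subtract $k(y)-x\cdot\nabla k(y)$, which contains only the modes $0$ and $\pm1$ in $y$. This improves the bound to $C2^{-(l-i)(\mu+3-\beta)}$ and proves (2).
\end{proof}

Thus $\Rp$ and $\Lambda^\alpha D^{-1}$ are bounded on $\Z\cap H^s_\mu$ for $1<\mu<3$. Splitting the symbol of $D\Lambda^{-1}$ into low and high frequencies, we also get
\begin{equation}\label{Lam}
\|\Lambda^{-1}f\|_{H^{s+1}_{\mu-1}}\leqslant C\|f\|_{H^s_\mu},\qquad f\in\Z^\sharp,\quad -2<\mu<3 .
\end{equation}
By Fourier series in time, the lemma applies with $\beta=\alpha$ to
\[
\mathcal S_\eps=(\partial_t+\Lambda^\alpha+\eps D^2)^{-1},
\]
uniformly in $0\leqslant\eps\leqslant1$.

We next collect the properties of the vortex. Put $\gamma=-\partial_r\overline F/r$. Differentiating the definitions \eqref{vortex} in $x_1$ gives
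\begin{equation}\label{lift}
(\partial_t+\Lambda^\alpha)(bx_1)=\gamma x_1,\qquad \Lambda^{-1}(bx_1)=\omega x_1 .
\end{equation}
By Bochner's relation, this says that $b=(\partial_t+\Lambda^\alpha)^{-1}\gamma$ and $\omega=\Lambda^{-1}b$ as radial functions on $\R^4$. If $\overline F=G$, then $b$ and $\omega$ are Riesz potentials of the Schwartz function $\gamma$, whose integral over $\R^4$ is $2\pi\int_{\R^2}G\,dx$. In particular, (G1) holds if $\gamma\geqslant0$ and $\gamma\neq0$. If $\gamma$ is also nonincreasing, reflection in a hyperplane through the origin gives (G2). This proves Remark \ref{r1} (1).

Under (G1) we have $\omega>0$ and, as $r\to\infty$,
\begin{equation}\label{asy}
b=c_1r^{\alpha-4}+O(r^{\alpha-5}),\qquad \omega=c_2r^{\alpha-3}+O(r^{\alpha-4}),\qquad c_1,c_2>0 .
\end{equation}
These expansions may be differentiated.

From now on $G$ satisfies (G1), and either $\overline F=G$ or $F$ lies in a small neighborhood of $G$ in $\mathscr F$. In the second case, the constants in estimates of fixed order are uniform in the neighborhood. A multiplier on $\R^4$ with $|\nabla^ja|\leqslant C_j|\xi|^{-\beta-j}$, where $0\leqslant\beta<4$, maps a Schwartz function to a function whose $j$-th derivatives are $O(\rho^{\beta-4-j})$. We apply this to $(i\tau+|\xi|^\alpha)^{-1}$ and $i\tau(i\tau+|\xi|^\alpha)^{-1}$, and to their products with $|\xi|^{-1}$. It follows that
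\begin{equation}\label{sym}
\begin{gathered}
b\simeq\rho^{\alpha-4},\qquad\omega\simeq\rho^{\alpha-3},\qquad
\frac{|\partial_t^i\nabla^jb|}{b}+\frac{|\partial_t^i\nabla^j\omega|}{\omega}\leqslant C_{ij}\rho^{-j},\\
\rho^4|\partial_t^ib|+\rho^3|\partial_t^i\omega|\leqslant\delta_0\qquad(1\leqslant i\leqslant4).
\end{gathered}
\end{equation}
Here $\delta_0=0$ if $\overline F=G$, and otherwise $\delta_0\to0$ as the neighborhood shrinks. Likewise, $\Theta$, $\Rp\Theta$ and their derivatives are $O(\rho^{\alpha-2})$.

Let $(f,g)_b=\int_{\R^2} fg^*b^{-1}dx$, where $g^*$ is the complex conjugate of $g$. By \eqref{B},
\begin{equation}\label{skew}
(\B\vt,\vt)_b=0,\qquad \overline{\B\vt}=0\qquad(\vt\in\mathscr D).
\end{equation}
We set $\kappa=\sup\max\{-\gamma,0\}/b^2<\infty$.

\begin{lemm}\label{l:diss}
For $\vt\in\mathscr D$, the form $Q(\vt)=\int_\T(\partial_t\vt+\Lambda^\alpha\vt,\vt)_b\,dt$ satisfies
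\[
Q(\vt)\geqslant c\|\vt\|_V^2-C\|\overline\vt\|_{-1,2-\alpha}^2-C\kappa\|\vt\|_{0,0}^2 .
\]
\end{lemm}

\begin{proof}
Put $q=b^{-1/2}\simeq\rho^{2-\alpha/2}$. We first claim that
\begin{equation}\label{comm}
\|q\Lambda^\alpha\vt-\Lambda^\alpha(q\vt)\|_{L^2_{\alpha/2}}\leqslant C\|\vt\|_{L^2_{2-\alpha}} .
\end{equation}
The operator on the left has the kernel $c_\alpha(q(y)-q(x))|x-y|^{-2-\alpha}$. We use the shells from Lemma \ref{l:mult}. If $|i-l|\leqslant2$, the kernel is at most $C2^{(1-\alpha/2)i}|x-y|^{-1-\alpha}$. Since $\alpha<1$, Young's inequality gives a uniform bound for these blocks. If $|i-l|\geqslant3$, the term containing $q(y)$ has blocks of norm at most $C2^{-(1+\alpha/2)|i-l|}$. The term containing $q(x)$ is covered by the off-diagonal part of the proof of Lemma \ref{l:mult} (1), with $\beta=-\alpha$ and $\mu=2-\alpha$. This proves \eqref{comm}.

The function $h=\rho^{2-\alpha}/q$ is bounded, and $|h(x)-h(y)|\leqslant C\min\{1,|x-y|/\rho(x)\}$. Hence the double integral form of the $\dot H^{\alpha/2}$ norm gives
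\[
\|\vt\|_{H^{\alpha/2}_{2-\alpha}}\leqslant C\|\Lambda^{\alpha/2}(q\vt)\|_{L^2}+C\|\vt\|_{L^2_{2-\alpha}} .
\]
Moreover,
\begin{equation}\label{dt}
\int_\T(\partial_t\vt,\vt)_b\,dt=\iint\frac{\partial_tb}{2b^2}\vt^2\,dx\,dt,
\end{equation}
and $|\partial_tb|/b^2\leqslant C\rho^{4-2\alpha}$. Together with \eqref{comm}, these facts yield
\begin{equation}\label{Q1}
Q(\vt)\geqslant c\|\vt\|_V^2-C\|\vt\|_{0,2-\alpha}^2 .
\end{equation}

Next we prove
\begin{equation}\label{Q2}
Q(\vt^\sharp)\geqslant c\|\vt^\sharp\|_{0,2-\alpha}^2-\kappa\|\vt^\sharp\|_{0,0}^2 .
\end{equation}
By orthogonality and density, it suffices to consider a compactly supported function $v(t,r)\cos m\phi$ with $m\geqslant2$. The sine modes are identical. On this mode, $\Lambda^\alpha$ acts by
\[
v\mapsto\int_0^\infty\big(K_0v(r)-K_mv(r')\big)\,r'dr',\qquad
K_m(r,r')=c_\alpha\int_0^{2\pi}\frac{\cos m\phi\,d\phi}{|r-r'e^{i\phi}|^{2+\alpha}} .
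\]
We have $0<K_{m+1}<K_m$. Indeed, $|x|^{-2-\alpha}$ is a superposition of Gaussians, and the modified Bessel functions satisfy $0<I_{m+1}<I_m$.

Write $v=rbz$, and let primes denote values at $r'$. We remove the strip $|r-r'|<\delta$, symmetrize in $r$ and $r'$, use $2zz'\leqslant z^2+z'^2$, and let $\delta\to0$. This gives
\begin{align*}
&\iint(K_0v-K_mv')\frac vb\,r'dr'\,rdr\\
&\qquad\geqslant\int z^2\int\Big(K_0r^2b-K_mrr'\frac{b+b'}2\Big)r'dr'\,rdr .
\end{align*}
The expression in the last parentheses equals
\[
\frac{rb}2(K_0r-K_1r')+\frac r2(K_0rb-K_1r'b')+(K_1-K_m)rr'\frac{b+b'}2 .
\]
We integrate each term against $r'dr'$. The first gives zero, since $\Lambda^\alpha x_1=0$ in the principal value sense. The second gives $r^2(\gamma-\partial_tb)/2$ by \eqref{lift}. The third gives at least
\[
\frac{rb}2\int_0^\infty(K_1-K_2)r'^2dr'=cr^{2-\alpha}b,
\]
by homogeneity. After we add \eqref{dt}, the terms with $\partial_tb$ cancel. Therefore
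\[
Q(\vt^\sharp)\geqslant\iint\Big(\frac c{r^\alpha b}+\frac\gamma{2b^2}\Big)|\vt^\sharp|^2\,dx\,dt,
\]
which implies \eqref{Q2}.

Finally, $Q(\vt)=Q(\overline\vt)+Q(\vt^\sharp)$. For $\vt^\sharp$ we take a convex combination of \eqref{Q1} and \eqref{Q2}. For $\overline\vt$ we use \eqref{Q1} and interpolate $L^2_{2-\alpha}$ between $H^{\alpha/2}_{2-\alpha}$ and $H^{-1}_{2-\alpha}$.
\end{proof}

To study $\B$ we use the variable $s=\log r$. If $\varphi=r^{-3/2}g(s)e^{im\phi}$, then
\[
\Lambda^{-1}\varphi=r^{-1/2}(P_{|m|}*g)(s)e^{im\phi},\qquad
P_m(s)=\sum_{k=0}^\infty a_ka_{k+m}e^{-(2k+m+\frac12)|s|},
\]
where $a_k=4^{-k}\binom{2k}k$. This follows by expanding $|1-te^{i\phi}|^{-1}$ in powers of $t$. The sequence $a_k$ is strictly decreasing and $a_k^2\leqslant 1/(k+1)$. Consequently,
\begin{equation}\label{P}
0<P_{m+1}(s)<e^{-|s|}P_m(s)\quad(s\neq0),\qquad
|\partial_\tau^j\widehat{P_m}(\tau)|\leqslant C_j(1+|\tau|)^{-1-j},
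\end{equation}
and $\widehat{P_m}$ is real. The second bound follows by taking the Fourier transform term by term. With $g_*=r^{5/2}b$, the second identity in \eqref{lift} reads
\begin{equation}\label{ground}
P_1*g_*=\frac\omega{rb}\,g_* .
\end{equation}

\begin{lemm}\label{l:inv}
Let $S=b\omega^{-1}\Lambda^{-1}$, so that $\B=-\omega(I-S)\partial_\phi$.
\begin{itemize}
\item[(1)] For every nonzero $\varphi\in\Z^\sharp\cap L^2_{1/2}$,
\[
0<\int\varphi^*\Lambda^{-1}\varphi\,dx<\int\frac\omega b|\varphi|^2\,dx .
\]
\item[(2)] The operator $I-S$ is invertible on $\Z^\sharp\cap X^k_\mu$ for $\mu\in\{-1,2\}$ and $k=0,1,\dots$. In particular,
\begin{equation}\label{ell}
\|\partial_\phi\vt\|_{X^3_{-1}}\leqslant C\|\B\vt\|_{X^3_{2-\alpha}}\qquad(\vt\in\mathscr D),
\end{equation}
and every real $h\in\Z^\sharp\cap X^\infty_{5-\alpha}$ has a preimage $\B^{-1}h\in\Z^\sharp\cap\mathscr D$.
\end{itemize}
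\end{lemm}

\begin{proof}
The lower bound in (1) follows from Plancherel's theorem. For $m\geqslant2$, Schur's test, \eqref{P} and \eqref{ground} give
\[
\int(P_m*|g|)|g|\,ds\leqslant\int\frac{P_m*g_*}{g_*}|g|^2\,ds<\int\frac\omega{rb}|g|^2\,ds .
\]
This is the upper bound.

For (2), suppose first that $\overline F=G$, and work on $\Z^\sharp\cap L^2_2$. Let $c_*=c_1/c_2$ and $S_1=c_*r^{-1}\mathbf 1_{\{r>R\}}\Lambda^{-1}$. By \eqref{asy} and \eqref{Lam}, the operator $S-S_1$ is compact. Young's inequality in the variable $s$ gives
\[
\|S_1\|\leqslant(1+R^{-2})\,c_*\int P_2(s)e^{3s/2}\,ds .
\]
On the other hand, let $r\to\infty$ in \eqref{ground} after dividing by $g_*$. Fatou's lemma and \eqref{P} give
\[
\frac1{c_*}\geqslant\int P_1(s)e^{(3/2-\alpha)s}\,ds>\int P_2(s)e^{3s/2}\,ds .
\]
Thus $\|S_1\|<1$ for large $R$, and $I-S$ is a Fredholm operator of index zero. It is injective by (1), and hence invertible.

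The operator $S$ is symmetric for the pairing $\int\omega b^{-1}\varphi\psi\,dx$. Since $\omega/b\simeq\rho$, this pairing puts $L^2_2$ and $L^2_{-1}$ in duality. Hence $I-S$ is also invertible on $\Z^\sharp\cap L^2_{-1}$. The case of $F$ close to $G$ follows by a Neumann series. Spatial regularity follows because $S$ maps $H^s_\mu$ to $H^{s+1}_\mu$, and regularity in time follows by differentiating the equation. The last two assertions use $\omega\simeq\rho^{\alpha-3}$.
\end{proof}

In the next two lemmas we assume $\overline F=G$, (G1) and (G2). For real $\sigma\neq0$ let
\[
E_\sigma=\{\varphi\in\Z\cap L^2_{2-\alpha}\ ;\ \B\varphi=i\sigma\varphi\}.
\]

\begin{lemm}\label{l:eig}
The space $E_\sigma$ is finite dimensional, and $\varphi/b\in H^1(\R^2)$ for all $\varphi\in E_\sigma$.
\end{lemm}

\begin{proof}
Each angular mode of an element of $E_\sigma$ belongs to $E_\sigma$, and the radial mode vanishes. So let $0\neq\varphi=r^{-3/2}g(s)e^{im\phi}\in E_\sigma$ with $|m|\geqslant2$. Then $g\in L^2(\R)$ and
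\begin{equation}\label{ev}
(\omega-\lambda)\varphi=b\Lambda^{-1}\varphi,\qquad\lambda=-\sigma/m .
\end{equation}
By \eqref{Lam}, $\Lambda^{-1}\varphi\in H^1$. Since $\omega\to0$ at infinity and $\lambda\neq0$, it follows that $\varphi/b\in L^2$. Pairing \eqref{ev} with $\varphi/b$ and using Lemma \ref{l:inv} (1), we obtain $0<\lambda<\omega(0)$. By (G2), the function $\omega-\lambda$ has exactly one zero $r_c=e^{s_c}$, and it is simple. Away from the circle $r=r_c$, equation \eqref{ev} shows that $\varphi/b$ is in $H^1$.

To treat this circle, write $P=P_{|m|}$ and put \eqref{ev} in the form
\[
Wg=P*g,\qquad W=\frac{\omega-\lambda}{rb}.
\]
Translate $s$ so that $s_c=0$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and set $h=\chi g$. The function $e(s)=s/W(s)$ is smooth and real, and $sh=e\chi\,(P*g)\in H^1$. By \eqref{P}, the commutator of $P*$ with $e\chi$ maps $L^2$ to $H^2$. Also $(e-e(0))h\in H^1$, because $sh\in H^1$. Therefore
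\[
k:=sh-e(0)P*h\in H^2,\qquad i\partial_\tau\widehat h-e(0)\widehat P\,\widehat h=\widehat k .
\]
The integrating factor of this equation has modulus one, and $\widehat h\in L^2$. Hence $|\widehat h(\tau)|\leqslant\int_{|\tau'|\geqslant|\tau|}|\widehat k|\,d\tau'$, and Hardy's inequality gives $h\in H^1$. We conclude that $\varphi/b\in H^1(\R^2)$ and $g\in H^1(\R)$.

For fixed $m$, the eigenspace is thus a closed subspace of $L^2_{2-\alpha}$ contained in $H^1_2$. By the closed graph theorem and compactness, it is finite dimensional.

It remains to exclude large $|m|$. We return to $s=\log r$. Multiplying $Wg=P*g$ by $\partial_sg^*$ and taking the real part gives $\int\partial_sW\,|g|^2ds=0$. Here
\[
\partial_sW=\frac{\omega'}b-\Big(1+\frac{r\partial_rb}b\Big)W .
\]
Since $\|Wg\|_{L^2}\leqslant\|P\|_{L^1}\|g\|_{L^2}$, it follows that
\[
\int\frac{-\omega'}b|g|^2\,ds\leqslant C\|P\|_{L^1}\|g\|_{L^2}^2 .
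\]
By (G2) and \eqref{asy}, $-\omega'/b\geqslant c$ for $r\geqslant1$. If $|m|$ is so large that $\lambda\leqslant\omega(1)/2$, then $W\geqslant c$ for $r\leqslant1$. These two bounds give
\[
\|g\|_{L^2}^2\leqslant C\big(\|P\|_{L^1}+\|P\|_{L^1}^2\big)\|g\|_{L^2}^2
\]
with $C$ independent of $m$. By \eqref{P}, $\|P_{|m|}\|_{L^1}\to0$ as $|m|\to\infty$. So only finitely many modes occur.
\end{proof}

By Lemma \ref{l:eig}, we may integrate by parts to obtain
\begin{equation}\label{adj}
(\B y,\varphi)_b=i\sigma(y,\varphi)_b,\qquad y\in\Z\cap L^2_{2-\alpha},\quad\varphi\in E_\sigma .
\end{equation}
The spaces $E_\sigma$ are therefore mutually orthogonal in $L^2(dx/b)$, and
\[
\Sigma=\{\sigma\neq0\ ;\ E_\sigma\neq\{0\}\}
\]
is at most countable. Let $\{\varphi_j\}_{j\geqslant1}$ consist of a basis of each $E_\sigma$, together with a countable family of radial functions in $C_c^\infty$ such that the corresponding $\varphi_j/b$ are dense in the radial subspace of $L^2$.

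\begin{lemm}\label{l:cpt}
For every $\delta>0$ there is $J\in\mathbb N$ such that
\[
\|y\|_{L^2}\leqslant\delta\|y\|_{H^{\alpha/2}_{2-\alpha}}+J\|(\B-i\sigma)y\|_{H^{-1}}+J\sum_{j\leqslant J}|(y,\varphi_j)_b|
\]
for all $\sigma\in\R$ and all $y\in\Z\cap H^{\alpha/2}_{2-\alpha}$.
\end{lemm}

\begin{proof}
Otherwise there are $y_J$ and $\sigma_J$ violating the inequality, with $\|y_J\|_{L^2}=1$. The sequence $y_J$ is bounded in $H^{\alpha/2}_{2-\alpha}$, so a subsequence converges in $L^2$ to some $y\neq0$. Since $\B y_J$ is bounded in $H^{-1}$, the numbers $\sigma_J$ are bounded along this subsequence. Passing to the limit, we find $\B y=i\sigma y$ for some real $\sigma$, and $(y,\varphi_j)_b=0$ for all $j$. If $\sigma\neq0$, then $y\in E_\sigma$. If $\sigma=0$, then $y$ is radial by Lemma \ref{l:inv} (1). In both cases $y=0$, a contradiction.
\end{proof}

\section{Proof of Main Results}\label{s3}

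We define
\[
\vt_0=\B^{-1}F^\sharp,\qquad
\theta_*=\vt_0-\mathcal S_0\big(\overline{\Rp\vt_0\cdot\nabla\vt_0}\big),
\]
\[
f=-(\partial_t+\Lambda^\alpha)\theta_*-\Rp\theta_*\cdot\nabla\theta_* .
\]
By Lemma \ref{l:inv}, $\vt_0\in\mathscr D$. The argument of $\mathcal S_0$ lies in $\Z\cap X^\infty_4$, so Lemma \ref{l:mult} with $\mu=2+\alpha$ gives $\theta_*\in\mathscr D$. Hence $f\in\mathscr D$. If $y$ is radial and $\vt$ is arbitrary, then
\begin{equation}\label{radial}
\overline{\Rp\vt\cdot\nabla y}=\overline{\Rp y\cdot\nabla\vt}=0 .
\end{equation}
It follows that $\overline f=0$. Both $\theta_*$ and $f$ tend to zero in every $X^k_2$ as $F\to G$. We put $M=\|\theta_*\|_{X^8_2}$ and
\[
\CC\vt=\Rp\theta_*\cdot\nabla\vt+\Rp\vt\cdot\nabla\theta_* .
\]
Since $\B\theta_*=F^\sharp$, the function $\theta=A\Theta+\theta_*+w$ solves \eqref{QG} if and only if
\begin{equation}\label{w}
\partial_tw+\Lambda^\alpha w+A\B w+\CC w+\Rp w\cdot\nabla w=f .
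\end{equation}

For $\eps>0$ and $\zeta\in\mathscr D$ we consider the regularized linear operator
\[
\LL\vt=\LL_{A,\eps,\zeta}\vt=\partial_t\vt+\Lambda^\alpha\vt+\eps D^2\vt+A\B\vt+\CC\vt+\Rp\zeta\cdot\nabla\vt .
\]
We call a set $\mathcal I\subset(0,\infty)$ \emph{regular} if there are $C_0,\eta>0$ such that
\begin{equation}\label{reg}
\|\vt\|_V+\sqrt\eps\,\|\vt\|_{1,2-\alpha}\leqslant C_0\|\LL\vt\|_{0,2}
\end{equation}
whenever $A\in\mathcal I$, $0<\eps\leqslant\eta$, $\|\zeta\|_X\leqslant\eta$ and $\vt\in\mathscr D$. A finite union of regular sets is regular.

In the \emph{rotating case}, that is, in Theorem \ref{t2} (1), we replace $X$ and $\mathscr D$ by their subspaces on which $\partial_t+\Omega\partial_\phi$ vanishes. These subspaces contain $\theta_*$ and $f$, and all the operations below preserve this property.

\begin{lemm}\label{l:gar}
If $\eps+\|\zeta\|_X$ is sufficiently small, then
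\[
\|\vt\|_V+\sqrt\eps\,\|\vt\|_{1,2-\alpha}\leqslant C\|\LL\vt\|_{0,2}+C(\sqrt\kappa+M)\|\vt\|_{0,0}
\]
for all $A>0$ and $\vt\in\mathscr D$, with $C$ independent of $M$.
\end{lemm}

\begin{proof}
Put $v=\Rp\zeta$. Lemma \ref{l:mult} and the Sobolev embedding give
\[
|v|\leqslant C\|\zeta\|_X\,\rho^{\alpha-2},\qquad|\theta_*|+|\nabla\theta_*|+|\Rp\theta_*|\leqslant CM\rho^{-2}.
\]
We pair $\LL\vt$ with $\vt$ in $(\cdot,\cdot)_b$ and integrate over $\T$. The term $A\B$ drops out by \eqref{skew}. In the transport terms we integrate by parts and use $|\nabla b^{-1}|\leqslant C\rho^{3-\alpha}\leqslant C\rho^{4-2\alpha}$. In the term $\eps D^2$ we use $|\Delta b^{-1}|\leqslant C\rho^{2-\alpha}$. The result is
\begin{align*}
Q(\vt)+c\eps\|\vt\|_{1,2-\alpha}^2
&\leqslant C\big(\|\LL\vt\|_{0,2}+M\|\vt\|_{0,0}\big)\|\vt\|_{0,2-\alpha}\\
&\quad+C\big(\eps+\|\zeta\|_X\big)\|\vt\|_{0,2-\alpha}^2 .
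\end{align*}
The term $A\B$ is also absent from the circular mean of the equation:
\[
\overline\vt=\mathcal S_\eps\Big(\overline{\LL\vt}-\overline{\nabla\cdot\big((\Rp\theta_*+v)\vt+\theta_*\Rp\vt\big)}\Big).
\]
Lemma \ref{l:mult} with $\beta=\alpha$ and $\mu=2$ therefore yields
\[
\|\overline\vt\|_{-1,2-\alpha}\leqslant C\big(\|\LL\vt\|_{0,2}+M\|\vt\|_{0,0}+\|\zeta\|_X\|\vt\|_{0,2-\alpha}\big).
\]
Inserting both estimates into Lemma \ref{l:diss} completes the proof.
\end{proof}

When $\kappa$ and $M$ are small, the last term in Lemma \ref{l:gar} can be absorbed. The next lemma removes it without any smallness.

\begin{lemm}\label{l:res}
Let $\overline F=G$ satisfy {\rm(G1)}.
\begin{itemize}
\item[(1)] In the rotating case, $(A_*,\infty)$ is regular for some $A_*$.
\item[(2)] If {\rm(G2)} holds, then for every $\delta>0$ there is a regular open set of lower density at least $1-\delta$.
\end{itemize}
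\end{lemm}

\begin{proof}
Consider sequences $A_n\to\infty$, $\eps_n\to0$, $\|\zeta_n\|_X\to0$ and $\vt_n\in\mathscr D$ such that
\begin{equation}\label{bad}
\|\vt_n\|_V+\sqrt{\eps_n}\,\|\vt_n\|_{1,2-\alpha}=1,\qquad\|\LL_{A_n,\eps_n,\zeta_n}\vt_n\|_{0,2}\to0 .
\end{equation}
We pass to subsequences freely. By Lemma \ref{l:gar},
\begin{equation}\label{low}
\|\vt_n\|_{0,0}\geqslant c>0 .
\end{equation}
The functions $g_n=(\partial_t+A_n\B)\vt_n$ are bounded in $L^2(\T;H^{-1})$, and
\begin{equation}\label{gn}
g_n+\Lambda^\alpha\vt_n+\CC\vt_n\to0\qquad\text{in }L^2(\T;H^{-1}).
\end{equation}

\emph{Step 1: the weak limit.}
Let $y_0$ be a weak limit of $\vt_n$ for the norm $\|\cdot\|_V$. Since $\B\vt_n=A_n^{-1}(g_n-\partial_t\vt_n)\to0$ in the sense of distributions, we have $\B y_0=0$. By Lemma \ref{l:inv} (1), $y_0$ is radial. Taking the circular mean of \eqref{gn} and using \eqref{radial}, we find $(\partial_t+\Lambda^\alpha)y_0=0$ on $\T\times\R^2$. Hence $y_0=0$.

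In the rotating case, the functions $\vt_n(t)$ are rotations of $\vt_n(0)$, which is bounded in $H^{\alpha/2}_{2-\alpha}$. The convergence is then strong in $L^2(\T\times\R^2)$, contradicting \eqref{low}. So no sequence \eqref{bad} exists, and (1) follows.

In general, for radial $\varphi\in C_c^\infty$ the derivative $\partial_t(\vt_n,\varphi)_b=(g_n,\varphi)_b$ is bounded in $L^2(\T)$. Hence
\begin{equation}\label{coef}
(\vt_n(t),\varphi)_b\to0\qquad\text{uniformly in }t .
\end{equation}

\emph{Step 2: the fast waves.}
Assume (G2). For $\sigma\in\Sigma$, consider the following linear differential equation for $y(t)\in E_\sigma$:
\begin{equation}\label{ode}
(\partial_ty+\Lambda^\alpha y+\CC y,\varphi)_b=0\qquad\text{for all }\varphi\in E_\sigma .
\end{equation}
By Lemma \ref{l:eig}, it is well defined and finite dimensional. Let $Z_\sigma$ be the finite set of eigenvalues of its solution map from time $0$ to time $T$. This set does not depend on $A$.

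Put $p(A)=(e^{iA\sigma T})_{\sigma\in\Sigma}$, and let $\mathcal G$ be the closure of $p(\R)$ in $(\mathbb S^1)^\Sigma$. It is a compact metrizable group. We call $p\in\mathcal G$ \emph{nonresonant} if $p_\sigma\notin Z_\sigma$ for every $\sigma\in\Sigma$. We claim that \eqref{bad} is impossible if $p(A_n)$ converges to a nonresonant point $p$.

For each $\sigma\in\Sigma$, let $y_\sigma$ be a weak limit of $e^{iA_n\sigma t}\vt_n$ in $L^2(0,T;H^{\alpha/2}_{2-\alpha})$. The identity
\[
(\B-i\sigma)(e^{iA_n\sigma t}\vt_n)=A_n^{-1}\big(e^{iA_n\sigma t}g_n-\partial_t(e^{iA_n\sigma t}\vt_n)\big)
\]
shows that $y_\sigma(t)\in E_\sigma$ for almost every $t$. For $\varphi\in E_\sigma$ put $z_n(t)=e^{iA_n\sigma t}(\vt_n,\varphi)_b$. By \eqref{adj} and the periodicity of $\vt_n$,
\[
z_n'=e^{iA_n\sigma t}(g_n,\varphi)_b,\qquad z_n(T)=e^{iA_n\sigma T}z_n(0).
\]
Since $\varphi/b\in H^1$, the derivatives $z_n'$ are bounded in $L^2(0,T)$. Thus $z_n\to(y_\sigma,\varphi)_b$ uniformly. By \eqref{gn}, the limit $y_\sigma$ solves \eqref{ode}, and $y_\sigma(T)=p_\sigma y_\sigma(0)$. As $p_\sigma\notin Z_\sigma$, we obtain $y_\sigma=0$. Hence \eqref{coef} holds for every $\varphi_j$ in Lemma \ref{l:cpt}.

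The Fourier coefficients in time satisfy
\[
\Big(\B+\frac{i\tau}{A_n}\Big)\widehat{\vt_n}(\tau)=\frac1{A_n}\widehat{g_n}(\tau),\qquad\tau\in\frac{2\pi}T\mathbb Z .
\]
We apply Lemma \ref{l:cpt} to each coefficient and take the $\ell^2$ norm in $\tau$. For every $\delta>0$ this gives
\[
\|\vt_n\|_{0,0}\leqslant\delta\|\vt_n\|_V+\frac J{A_n}\|g_n\|_{-1,0}+J\sum_{j\leqslant J}\|(\vt_n,\varphi_j)_b\|_{L^2(\T)}\leqslant\delta+o(1).
\]
This contradicts \eqref{low} and proves the claim.

\emph{Step 3: the set of amplitudes.}
By the claim, every nonresonant point has an open neighborhood $U$ such that $\{A>A_U\ ;\ p(A)\in U\}$ is regular for some $A_U$. Indeed, otherwise a sequence of shrinking neighborhoods would produce \eqref{bad}.

Since $\sigma\neq0$, each coordinate $p\mapsto p_\sigma$ maps the Haar measure of $\mathcal G$ to the uniform measure on the circle. As $\Sigma$ is countable and each $Z_\sigma$ is finite, the nonresonant points have full measure. So finitely many of the above neighborhoods have a union $U'$ of measure at least $1-\delta$. By Weyl's theorem, the curve $p(A)$ is equidistributed in $\mathcal G$. Hence the open set $\{A\ ;\ p(A)\in U'\}$ has lower density at least $1-\delta$. Its intersection with a suitable half line is regular, which proves (2).
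\end{proof}

We now pass to higher derivatives without losing any power of $A$.

\begin{lemm}\label{l:high}
Let $\mathcal I$ be regular. Assume that $\eta$ and $\delta_0$ are sufficiently small in terms of $C_0$ and an upper bound for $M$. Then there is $C_1$ such that
\begin{equation}\label{high}
\|\vt\|_X\leqslant C_1\|\LL\vt\|_Y
\end{equation}
whenever $A\in\mathcal I$, $0<\eps\leqslant\eta$, $\|\zeta\|_X\leqslant\eta$ and $\vt\in\mathscr D$.
\end{lemm}

\begin{proof}
Put $h=\LL\vt$, $v=\Rp\zeta$ and $y=A\partial_\phi\vt$. Let
\begin{gather*}
d_t=\|\partial_t^4\vt\|_{0,2-\alpha},\qquad d_x=\|D^4\vt\|_{0,2-\alpha},\\
e_t=\sqrt\eps\,\|\partial_t^4\vt\|_{1,2-\alpha},\qquad e_x=\sqrt\eps\,\|D^4\vt\|_{1,2-\alpha},\qquad e=e_t+e_x .
\end{gather*}
By interpolation, $\|\vt\|_X\simeq d_t+d_x$ and $\eps\|D^2\vt\|_{X^3_{2-\alpha}}\leqslant C\sqrt\eps\,e$. We solve the equation $\LL\vt=h$ for $A\B\vt$ and use \eqref{ell}. This gives
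\begin{equation}\label{y}
\|y\|_{X^3_{-1}}\leqslant CR,\qquad R:=\|h\|_Y+d_t+d_x+\sqrt\eps\,e .
\end{equation}

The operator $D^4=(1-\Delta)^2$ commutes with $\partial_\phi$ and $\Lambda^{-1}$. Hence
\[
[D^4,A\B]\vt=-[D^4,\omega]y+[D^4,b]\Lambda^{-1}y,
\]
and the same formula holds for $\partial_t^4$. The commutators $[D^4,\omega]$ and $[D^4,b]$ are differential operators of order three. Their coefficients are $O(\rho^{\alpha-4})$ and $O(\rho^{\alpha-5})$, respectively. For $\partial_t^4$ the corresponding coefficients are $O(\delta_0\rho^{-3})$ and $O(\delta_0\rho^{-4})$, by \eqref{sym}. Using $\alpha<1$, \eqref{Lam} with $\mu=-1$, and \eqref{y}, we obtain
\[
\|[D^4,A\B]\vt\|_{0,2}\leqslant CR,\qquad\|[\partial_t^4,A\B]\vt\|_{0,2}\leqslant C\delta_0R .
\]

In each term of a commutator with $v\cdot\nabla$, both factors carry at most four derivatives, and one carries at most two. Since $H^2(\T\times\R^2)\subset L^\infty$ and $2(2-\alpha)\geqslant2$, these terms are bounded in $\|\cdot\|_{0,2}$ by $C\eta(d_t+d_x)$. The commutators with $\CC$ involve at most four derivatives of $\vt$. In $[\partial_t^4,\CC]$, at most three of them are time derivatives. So for every $\delta>0$,
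\[
\|[D^4,\CC]\vt\|_{0,2}\leqslant C(d_t+d_x),\qquad\|[\partial_t^4,\CC]\vt\|_{0,2}\leqslant\delta d_t+C_\delta d_x .
\]

We apply \eqref{reg} to $\partial_t^4\vt$. If $\delta$, $\eta$ and $\delta_0$ are small, then $d_t$ can be absorbed, and
\[
d_t+e_t\leqslant C\big(\|h\|_Y+d_x+\sqrt\eps\,e\big).
\]
Applying \eqref{reg} to $D^4\vt$ gives $\|D^4\vt\|_V+e_x\leqslant CR$. We combine the two inequalities and absorb $\sqrt\eps\,e$ to get
\[
d_t+\|D^4\vt\|_V\leqslant C\big(\|h\|_Y+d_x\big).
\]
Finally, $d_x\leqslant\delta\|D^4\vt\|_V+C_\delta\|\vt\|_{0,2-\alpha}$ for every $\delta>0$. The last norm is at most $C\|h\|_Y$ by \eqref{reg}. This proves \eqref{high}.
\end{proof}

\begin{lemm}\label{l:ex}
In the setting of Lemma \ref{l:high}, let $A\in\mathcal I$ and $0<\eta'\leqslant\eta$. Suppose that there is $w_0\in\mathscr D$ such that
\begin{equation}\label{small}
\|w_0\|_X+C_1\|f-\LL_{A,\eps,\zeta}w_0\|_Y<\eta'
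\end{equation}
for all $0<\eps\leqslant\eta$ and $\|\zeta\|_X\leqslant\eta$. Then \eqref{w} has a solution $w\in X$ with $\|w\|_X\leqslant\eta'$, and $A\Theta+\theta_*+w\in C^\infty(\T;H^\infty)$. If $\eta$ is sufficiently small in terms of $C_0$, this is the only solution with $\|w\|_X\leqslant\eta$.
\end{lemm}

\begin{proof}
In this proof $A$ is fixed. For $0<\eps\leqslant\eta$ and $0\leqslant s\leqslant1$, define
\[
\mathcal K_s(w)=\mathcal S_\eps\big(sf-A\B w-\CC w-s\Rp w\cdot\nabla w\big).
\]
The last three terms in the parentheses are the negative of the divergence of
\[
w\,\Rp(A\Theta+\theta_*+sw)+(A\Theta+\theta_*)\Rp w .
\]
If $w\in\Z\cap X^k_{2-\alpha}$ and $k\geqslant4$, this vector field lies in $X^k_{4-2\alpha}\subset X^k_2$. For fixed $\eps>0$, the symbol
\[
\frac{(1+|\xi|^2)^{1/2}(1+\tau^2+|\xi|^2)^{1/4}}{i\tau+|\xi|^\alpha+\eps(1+|\xi|^2)}
\]
satisfies the hypothesis of Lemma \ref{l:mult} with $\beta=0$, uniformly in $\tau$. Hence $\mathcal K_s$ maps $\Z\cap X^k_{2-\alpha}$ continuously into $\Z\cap X^{k+1/2}_2$, and it maps bounded sets to bounded sets. It follows that $\mathcal K_s$ is a compact homotopy on $X$, and that its fixed points belong to $\mathscr D$.

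A fixed point satisfies $\LL w=sf$ with $\zeta=sw$. If $\|w\|_X\leqslant\eta'$, then \eqref{high} applied to $w-sw_0$, together with \eqref{small}, gives $\|w\|_X<\eta'$. So there is no fixed point on the sphere of radius $\eta'$. The map $I-\mathcal K_0$ is linear and injective, so its Leray--Schauder degree on the ball is $\pm1$. Therefore $\mathcal K_1$ has a fixed point $w^\eps$ with $\|w^\eps\|_X<\eta'$. A weak limit of $w^\eps$ as $\eps\to0$ solves \eqref{w}.

The function $\theta^\eps=A\Theta+\theta_*+w^\eps$ and its velocity $u^\eps$ satisfy
\[
\partial_t\theta^\eps+\Lambda^\alpha\theta^\eps+\eps D^2\theta^\eps+u^\eps\cdot\nabla\theta^\eps=AF+\eps D^2(A\Theta+\theta_*).
\]
Their gradients are bounded uniformly in $\eps$. The $H^k$ energy estimate, integrated over one period, gives
\[
\|\Lambda^{\alpha/2}\theta^\eps\|_{k,0}^2\leqslant C_{A,k}\big(1+\|\theta^\eps\|_{k,0}^2\big).
\]
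By interpolation, $\theta^\eps$ is bounded in $L^2(\T;H^k)$ for every $k$. The limit inherits these bounds, and the equation then gives smoothness in time.

For uniqueness, let $w_1$ and $w_2$ be solutions of norm at most $\eta$, and put $z=w_1-w_2$. By \eqref{w}, $h=(\partial_t+\Lambda^\alpha)z$ lies in $\Z\cap X^3_2$. The functions $z_\eps=\mathcal S_\eps h\in X^3_2$ are bounded in $X^3_{2-\alpha}$ and converge weakly to $z$. The operator $A\B+\CC+\Rp w_1\cdot\nabla$ maps $\Z\cap X^3_{2-\alpha}$ into $X^2_{4-2\alpha}$, which embeds compactly in $X^0_2$. Hence
\[
\LL_{A,\eps,w_1}z_\eps\to-\Rp z\cdot\nabla w_2\qquad\text{in }X^0_2 .
\]
By density, \eqref{reg} applies to $z_\eps$ with $\zeta=w_1$. In the limit we get $\|z\|_V\leqslant CC_0\eta\|z\|_V$, so $z=0$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $\delta_0=0$. Let $\mathcal I$ be a regular set, and take $\eta$ and $C_1$ from Lemma \ref{l:high}. We first show that, for each $0<\eta'\leqslant\eta$, condition \eqref{small} holds for all sufficiently large $A\in\mathcal I$.

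Since $\overline f=0$, a radial cutoff gives a compactly supported $\widetilde f\in\Z^\sharp\cap\mathscr D$ with $C_1\|f-\widetilde f\|_Y<\eta'/2$. Put $w_0=A^{-1}\B^{-1}\widetilde f$, which belongs to $\mathscr D$ by Lemma \ref{l:inv}. Then
\[
f-\LL w_0=f-\widetilde f-A^{-1}\big(\partial_t+\Lambda^\alpha+\eps D^2+\CC+\Rp\zeta\cdot\nabla\big)\B^{-1}\widetilde f .
\]
The last term is $O(A^{-1})$ in $Y$, uniformly in $\eps$ and $\zeta$. Also $\|w_0\|_X=O(A^{-1})$. Thus \eqref{small} holds for large $A$.

By Lemma \ref{l:res} (2), there are regular open sets $\mathcal I_1\subset\mathcal I_2\subset\cdots$ such that $\mathcal I_j$ has lower density at least $1-1/j$. By the preceding paragraph and Lemma \ref{l:ex}, there are $A_j\uparrow\infty$ such that every $A\in\mathcal I_j\cap(A_j,\infty)$ admits a smooth periodic solution $A\Theta+\theta_*+w$ with $\|w\|_X\leqslant1/j$. The open set
\[
\mathcal A=\bigcup_{j\geqslant1}\big(\mathcal I_j\cap(A_j,\infty)\big)
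\]
has density one. For $A\in\mathcal A$, let $\theta_A$ be the solution associated with the largest $j$ such that $A_j<A$. Then $\|\theta_A-A\Theta-\theta_*\|_X\to0$ as $A\to\infty$ in $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (1) follows from the same argument, carried out in the rotating subspaces, with Lemma \ref{l:res} (1) in place of Lemma \ref{l:res} (2).

For (2), the function $G$ satisfies (G1), and $-G'/r\geqslant0$. Hence $\kappa$, $M$, $\delta_0$ and $\|f\|_Y$ all tend to zero as $F\to G$ in $\mathscr F$. By Lemma \ref{l:gar}, the set $(0,\infty)$ is regular for $F$ in a neighborhood of $G$, with uniform constants. We fix $\eta$ as in Lemmas \ref{l:high} and \ref{l:ex}. We then shrink the neighborhood so that $\delta_0$ is as small as Lemma \ref{l:high} requires, and
\[
\|\theta_*\|_X\leqslant\eta/4,\qquad C_1\|f\|_Y<\eta/4 .
\]
Lemma \ref{l:ex} with $w_0=0$ and $\eta'=\eta/4$ gives, for every $A>0$, a smooth periodic solution with $\|\theta-A\Theta\|_X\leqslant K:=\eta/2$. Any solution with this bound satisfies $\|\theta-A\Theta-\theta_*\|_X\leqslant\eta$, so it coincides with the one constructed.
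\end{proof}

\end{document}
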